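# Exceptional sets and twisted stationarity of tangent fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer, and Shen, Stoev and Hsing, proved that tangent fields of a random field on $\mathbb R^d$ are intrinsically stationary outside a Lebesgue null set. For location-dependent scaling this required a regularity hypothesis. We show that the exceptional set is covered by countably many Lipschitz hypersurfaces, and so is countable when $d=1$. We then show that the regularity hypothesis cannot be dropped, and determine what replaces it for $\mathbb R^m$-valued fields. Outside an equally small set, full tangent fields are exactly the self-similar fields that are stationary up to a unipotent twist. For tangent fields that need not be full, we give a sharp bound on the dimension of the exceptional set in terms of the spectrum of the exponent.

## 1. Background and results

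### 1.1 Setting

Let $\mathbb V$ be a complete separable metric linear space, and fix an integer $k\ge0$. Let $\Lambda_k$ be the space of finitely supported measures $\lambda=\sum c_i\delta_{t_i}$ on $\mathbb R^d$ that annihilate polynomials of degree at most $k$. Put $w+r\cdot\lambda=\sum c_i\delta_{w+rt_i}$. We write $\lambda_n\to\lambda$ if these measures have representations with a fixed number of terms whose weights and locations converge.

A *field* is a family $\xi=(\xi(\lambda))_{\lambda\in\Lambda_k}$ of $\mathbb V$-valued random variables. **Equality of fields always means equality of finite-dimensional distributions.** A field is *continuous* if it is continuous in probability. Define
$$\tau_w\xi(\lambda)=\xi(w+\lambda),\qquad \sigma_r\xi(\lambda)=\xi(r\cdot\lambda),\qquad L(\xi)=\{w:\tau_w\xi=\xi\}.$$
The field is *intrinsically stationary* if $L(\xi)=\mathbb R^d$. For $k=0$ this means that it has stationary increments.

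For continuous $\xi$, we write $\xi_n\to\xi$ if $(\xi_n(\lambda_n^i))_{i\le p}$ converges in law to $(\xi(\lambda^i))_{i\le p}$ whenever $\lambda^i_n\to\lambda^i$ for $i\le p$. This is implied by the weak convergence in the locally uniform topology used in [F1, SSH].

Let $(X(t))_{t\in\mathbb R^d}$ be any $\mathbb V$-valued random field, and put $X(\lambda)=\int X\,d\lambda$. Let $A(s,r)$ be homeomorphisms of $\mathbb V$ fixing $0$. Our standing assumption is that, for each $s$ in a set $B\subset\mathbb R^d$,
$$F(s,r):=A(s,r)\,\sigma_r\tau_sX\longrightarrow Y_s\qquad(r\downarrow0),$$
where $Y_s$ is a nonzero continuous field, the *tangent field* at $s$. We assume no path regularity, and no measurability of $B$ or $A$.

A *scaling action* is a jointly continuous action $(T_a)_{a>0}$ of the multiplicative group on $\mathbb V$ that fixes $0$ and has the following property: for $x\neq0$, the distance from $T_ax$ to $0$ increases strictly with $a$ and tends to $0$ as $a\downarrow0$.

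### 1.2 Previous results

Falconer [F1, F2] proved, for $\mathbb V=\mathbb R$ and $k=0$, that tangent fields are self-similar and have stationary increments at almost every point.

The strongest extension I know is the main theorem of Shen, Stoev and Hsing [SSH, Theorems 3.3 and 3.5, Corollary 3.7]. They allow general $\mathbb V$ and $k$, with continuous paths and measurable normalizations $A(s,r)=T_{s,c(s,r)}$, where each $T_s$ is a scaling action. They prove that $Y_s$ is self-similar. They also prove that it is intrinsically stationary for **Lebesgue-almost every** $s\in B$, under either of two hypotheses.

* **(I)** The action $T_s$ does not depend on $s$.
* **(R)** $A(s_i,1/n_i)A(s,1/n_i)^{-1}\to I$ whenever $s_i,s\in B$, the integers $n_i$ increase to infinity, and $n_i(s_i-s)$ converges.

Here (R) is their regularity condition restricted to $B$, with convergence understood to be uniform on compact sets.

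### 1.3 New results

Call a set *$j$-rectifiable* if it is covered, with no remainder, by countably many $j$-dimensional Lipschitz graphs. For $j=0$ this means countable. Throughout, $0\le j\le d-1$.

**Theorem A.** *Let $A(s,r)=T_{s,c(s,r)}$ satisfy (I) or (R). Then each $L(Y_s)$ is a linear subspace, and*
$$\{s\in B:\dim L(Y_s)\le j\}$$
*is $j$-rectifiable. In particular, $Y_s$ is intrinsically stationary outside a $(d-1)$-rectifiable set, and outside a countable set if $d=1$.*

The next two theorems assume neither (I) nor (R). In both, $\mathbb V=\mathbb R^m$.

A field is *full* if no proper closed subspace contains each of its values almost surely. Put
$$M(Y)=\{w:\tau_wY=GY\text{ for some }G\in GL_m\}.$$
Call a continuous field $Y(\lambda)=\int Y\,d\lambda$ an *$(H,N)$-field* if
$$\sigma_hY=h^HY,\qquad \tau_wY=e^{N(w)}Y\qquad(h>0,\ w\in\mathbb R^d),$$
where $H$ is a matrix and $N$ is a linear map whose values are commuting nilpotent matrices satisfying $[H,N(w)]=N(w)$.

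**Theorem B.** *Let the $A(s,r)$ be arbitrary invertible matrices, and let every $Y_s$ be full.*

1. *Each $Y_s$ has an exponent, that is, a matrix $H$ with $\sigma_hY_s=h^HY_s$ for all $h>0$. Each $M(Y_s)$ is a subspace, and $\{s:\dim M(Y_s)\le j\}$ is $j$-rectifiable.*
2. *Outside a $(d-1)$-rectifiable set, $Y_s$ is an $(H,N)$-field for a unique $N$, and $L(Y_s)=\ker N$.*
3. *Conversely, every $(H,N)$-field is the tangent field of some $X$ at every point of $\mathbb R^d$.*
4. *If no two eigenvalues of $H$ differ by exactly $1$, then $L(Y_s)=M(Y_s)$. So the conclusion of Theorem A holds on the set of such $s$.*
5. *Let $H$ be any matrix with spectrum in $0<\operatorname{Re}z<k+1$ and two eigenvalues differing by $1$. Then some Gaussian field has, at every point, a full tangent field with exponent $H$ that is not intrinsically stationary.*

Now drop fullness, and let $A(s,r)=c(s,r)^{H_s}$, where the eigenvalues of $H_s$ have positive real parts. Then $a^{H_s}$ is a scaling action for the norm $\int_0^1|a^{H_s}x|\,da/a$. By Lemma 2 below, we may replace $(c,H_s)$ by $(c^{1/\alpha},\alpha H_s)$ so that $\sigma_hY_s=h^{H_s}Y_s$. We do so. For a matrix with eigenvalues $h_1,\dots,h_m$, counted with multiplicity, put
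$$\Delta(H)=\sum_{a<b}|\operatorname{Re}h_a-\operatorname{Re}h_b|.$$

**Theorem C.** *For every $\delta\ge0$, the set*
$$\{s\in B:\dim L(Y_s)\le j,\ \Delta(H_s)\le\delta\}$$
*has packing dimension, and hence Hausdorff dimension, at most $j+\delta$. In particular, $Y_s$ is intrinsically stationary for almost every $s$ with $\Delta(H_s)<1$.*

Section 6 proves the following sharpness statements.

* Theorem A is sharp for every $j$.
* The theorem of [SSH] is false without (I) or (R), already for a Gaussian process in $\mathbb R^2$.
* The bound $d-1+\delta$ from Theorem C is sharp for every $\delta\in[0,1]$.
* In Hilbert space, full tangent fields can fail to be stationary at every point, even up to a twist, although the exponents have spectra of arbitrarily small diameter.

I do not classify the non-full tangent fields that can occur when $\Delta\ge1$.

**Credit for methods.** Stratifying points by the translation symmetries of their blow-ups goes back to Federer and Almgren; see [W]. Decomposition into pieces with a cone property is also standard. Del Nin [DN] used it to show that the points where a function has a nonconstant unnormalized blow-up form a rectifiable set. The existence of exponents and the use of Lie algebras to study them are classical [HM, DMP]. Lemma 4 is a counting estimate in the spirit of the Margulis–Ruelle entropy inequality.

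## 2. Preliminaries

Let $Q_p$ be the compact parameter set of $p$-tuples in $\Lambda_k$, each measure being given by $p$ weights and $p$ locations of modulus at most $p$. With $\pi$ the Prokhorov distance, put
$$D(\xi,\eta)=\sum_{p\ge1}2^{-p}\sup_{Q_p}\pi\big(\mathrm{Law}(\xi(\lambda^i))_{i\le p},\ \mathrm{Law}(\eta(\lambda^i))_{i\le p}\big).$$
This is a metric on fields. For continuous $\xi$, compactness of $Q_p$ shows that $\xi_n\to\xi$ if and only if $D(\xi_n,\xi)\to0$. The continuous fields embed in the separable space $\prod_pC(Q_p,\mathrm{Prob}(\mathbb V^p))$. Fix a countable dense set $\mathcal D$ of them.

We use the following consequence of the extended continuous mapping theorem without further comment. If $\xi_n\to\xi$, $w_n\to w$, $h_n\to h\ge0$, and continuous maps $G_n$ converge to $G$ uniformly on compact sets, then
$$G_n\sigma_{h_n}\tau_{w_n}\xi_n\to G\sigma_h\tau_w\xi.$$

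Maps of $\mathbb V$ commute with $\sigma_h$ and $\tau_w$, and $\tau_w\sigma_h=\sigma_h\tau_{hw}$. Hence
$$\sigma_hF(s,r)=A(s,r)A(s,hr)^{-1}F(s,hr),\tag{1}$$
$$F(s+rw,r)=A(s+rw,r)A(s,r)^{-1}\tau_wF(s,r).\tag{2}$$
Since $\tau_{hw}=\sigma_{1/h}\tau_w\sigma_h$, we also have, for homeomorphisms $U$ and $G$,
$$\sigma_hY=UY,\quad\tau_wY=GY\quad\Longrightarrow\quad\tau_{hw}Y=UGU^{-1}Y.\tag{3}$$

**Lemma 1 (convergence of types).** *Let $\xi_n\to\xi$ and $G_n\xi_n\to\eta$.*

*(a) Suppose $G_n=T_{a_n}$ for a scaling action, and $\xi,\eta$ are nonzero. Then $a_n\to a\in(0,\infty)$ and $\eta=T_a\xi$. In particular, $T_a\xi=T_b\xi$ implies $a=b$.*

*(b) Suppose $\mathbb V=\mathbb R^m$, the $G_n$ are matrices, and $\xi,\eta$ are full. Then $(G_n)$ is bounded, and every limit point $G$ is invertible and satisfies $\eta=G\xi$.*

*Proof.* (a) The same statement for random elements of a complete separable metric space with a scaling action is [SSH, Lemma A.5]. Choose $\lambda,\lambda'$ such that $\xi(\lambda)$ and $\eta(\lambda')$ are nonzero. Apply that lemma to $(\xi_n(\lambda),\xi_n(\lambda'))$ in $\mathbb V^2$ with the sum metric.

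(b) If $\|G_n\|\to\infty$ along a subsequence, any limit point $G\ne0$ of $G_n/\|G_n\|$ satisfies $G\xi=0$. This contradicts fullness of $\xi$. A limit point $G$ of $G_n$ satisfies $G\xi=\eta$, and is onto because $\eta$ is full. ∎

The next lemma is [SSH, Theorem 3.3] for our weaker convergence, with the same proof.

**Lemma 2.** *If $A(s,r)=T_{c(r)}$ for a scaling action $T$, there is $\alpha>0$ such that $c(r)/c(hr)\to h^\alpha$ and $\sigma_hY_s=T_{h^\alpha}Y_s$ for all $h>0$. Moreover, $L(Y_s)$ is a subspace.*

*Proof.* By (1) and Lemma 1(a), $c(r)/c(hr)$ has a limit $a(h)>0$, and $\sigma_hY_s=T_{a(h)}Y_s$. The function $a$ is multiplicative, and it is continuous by Lemma 1(a). So $a(h)=h^\alpha$. Since $\sigma_hY_s\to0$ as $h\downarrow0$, monotonicity of the action forces $\alpha>0$. Finally, $L(Y_s)$ is a group, and by (3) it is invariant under positive scalars. ∎

## 3. The cone lemma and Theorem A

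Fix a countable dense family $\mathcal P$ of $j$-dimensional subspaces of $\mathbb R^d$. For $P\in\mathcal P$, define the open cone
$$K_P=\{w:\operatorname{dist}(w,P)<|w|/2\}.$$
Every subspace of dimension at most $j$ lies in some $K_P\cup\{0\}$. The projection of $w\in K_P$ to $P$ has length at least $|w|/2$. So a set whose nonzero differences all lie in $K_P$ is contained in a Lipschitz graph over $P$.

For $s\in B$, let $\operatorname{Dir}(s)$ be the set of unit vectors $w$ for which there exist $s_n\in B\setminus\{s\}$ with
$$s_n\to s,\qquad\frac{s_n-s}{|s_n-s|}\to w,\qquad\sup_{0<r\le|s_n-s|}D(F(s_n,r),Y_s)\to0.\tag{4}$$

**Lemma 3.** *The set $\{s\in B:\dim\operatorname{span}\operatorname{Dir}(s)\le j\}$ is $j$-rectifiable.*

*Proof.* Given such an $s$, choose $P\in\mathcal P$ with $\operatorname{Dir}(s)\subset K_P$. There is a rational $\gamma>0$ such that every $s'\in B$ with
$$0<|s'-s|\le\gamma,\qquad\sup_{r\le|s'-s|}D(F(s',r),Y_s)\le2\gamma\tag{5}$$
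satisfies $s'-s\in K_P$. Otherwise, compactness of the sphere would give an element of $\operatorname{Dir}(s)$ outside $K_P$.

Choose $\eta\in\mathcal D$ with $D(Y_s,\eta)<\gamma$. Then choose a rational $r_0\in(0,\gamma]$ with $D(F(s,r),\eta)<\gamma$ for all $r\le r_0$. Label $s$ by $(P,\gamma,\eta,r_0)$ and a rational cube of diameter at most $r_0$ containing $s$.

There are countably many labels. Two distinct points with the same label satisfy (5), by the triangle inequality through $\eta$. Their difference therefore lies in $K_P$. ∎

**Proof of Theorem A.** By Lemmas 2 and 3, it suffices to show that $\operatorname{Dir}(s)\subset L(Y_s)$. Take $s_n$ and $w$ as in (4). Put
$$r_n=1/\lceil|s_n-s|^{-1}\rceil,\qquad w_n=(s_n-s)/r_n.$$
Then $r_n\le|s_n-s|$ and $w_n\to w$. We may assume that $r_n$ decreases strictly. With $G_n=A(s_n,r_n)A(s,r_n)^{-1}$, relations (2) and (4) give
$$\xi_n:=\tau_{w_n}F(s,r_n)\to\tau_wY_s,\qquad G_n\xi_n=F(s_n,r_n)\to Y_s.\tag{6}$$

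Under (R), $G_n\to I$, so $\tau_wY_s=Y_s$.

Under (I), Lemma 1(a) gives $\tau_wY_s=T_bY_s$ for some $b>0$. Iterating gives $\tau_{2w}Y_s=T_{b^2}Y_s$. On the other hand, Lemma 2 and (3) give $\tau_{2w}Y_s=T_bY_s$. Hence $b^2=b$, so $b=1$. ∎

## 4. Proof of Theorem B

Write $Y=Y_s$. We use two standard facts: a closed subgroup of a Lie group is a Lie group, and a surjective homomorphism of second countable Lie groups induces a surjection of Lie algebras.

**Part 1.** By (1) and Lemma 1(b), the closed subgroup
$$\{(G,t)\in GL_m\times\mathbb R:\sigma_{e^t}Y=GY\}$$
projects onto $\mathbb R$. Its Lie algebra therefore contains some $(H,1)$, and then $\sigma_hY=h^HY$.

The set $M(Y)$ is a group, so by (3) it is a subspace. The derivation of (6) used neither (I) nor (R). Thus Lemma 1(b) gives $\operatorname{Dir}(s)\subset M(Y)$, and Lemma 3 applies.

**Parts 2 and 4.** Let $H$ be any exponent of $Y$. Let $\mathfrak g$ be the Lie algebra of the closed subgroup
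$$\Gamma=\{(G,w)\in GL_m\times\mathbb R^d:\tau_wY=GY\}.$$
The projection $\mathfrak g\to M(Y)$ is onto. Its kernel $\mathfrak k$ is the Lie algebra of $\mathcal K=\{G:GY=Y\}$, and $\mathcal K$ is bounded by Lemma 1(b).

Suppose $[H,Z]=cZ$ with $c\ne0$. Then $[H,Z^p]=pcZ^p$ for all $p$. Since $\operatorname{ad}H$ has finitely many eigenvalues, $Z$ is nilpotent. If also $Z\in\mathfrak k$, then $e^{tZ}$ is a bounded polynomial in $t$, hence constant. Therefore
$$Z\in\mathfrak k,\quad[H,Z]=cZ,\quad c\ne0\quad\Longrightarrow\quad Z=0.\tag{7}$$

By (3), the map $(G,w)\mapsto(h^HGh^{-H},hw)$ preserves $\Gamma$. Differentiating shows that
$$\Phi(Z,w)=([H,Z],w)$$
preserves $\mathfrak g$. The map $\Phi-I$ sends $\mathfrak g$ into $\mathfrak k$. By (7) its restriction to $\mathfrak k$ is injective, hence bijective. It follows that
$$\mathfrak g=\mathfrak k\oplus\ker(\Phi-I).$$
So $\ker(\Phi-I)=\{(N(w),w):w\in M(Y)\}$ for a linear map $N$, and
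$$\tau_wY=e^{N(w)}Y,\qquad[H,N(w)]=N(w)\qquad(w\in M(Y)).\tag{8}$$

In particular, each $N(w)$ is nilpotent. The commutator $Z=[N(w),N(w')]$ lies in $\mathfrak k$ and satisfies $[H,Z]=2Z$, so it vanishes by (7).

Suppose $Z$ is nilpotent and $\tau_{tw}Y=e^{tZ}Y$ for all $t$. Then $e^{-tZ}e^{tN(w)}\in\mathcal K$ is a bounded polynomial, so $Z=N(w)$. This proves uniqueness. Taking $Z=0$, and recalling from (3) that $L(Y)$ is a subspace, it also proves $L(Y)=\ker N$.

Part 2 now follows from Part 1 with $j=d-1$. The eigenvalues of $\operatorname{ad}H$ are the differences of the eigenvalues of $H$. If $1$ is not among them, (8) forces $N=0$. This proves Part 4.

**Part 3.** Take $X=Y$. Then $\sigma_r\tau_sX=e^{N(s)}r^HY$, so $A(s,r)=r^{-H}e^{-N(s)}$ gives $F(s,r)=Y$.

One can also normalize by one-parameter groups. With $H_s=e^{N(s)}He^{-N(s)}=H-N(s)$, we have
$$r^{-H_s}\sigma_r\tau_sX=e^{N(s)}Y.\tag{9}$$

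**Part 5.** Choose a real matrix $N_0\neq0$ with $[H,N_0]=N_0$, and put $N(w)=w_1N_0$. Then
$$v^He^{N(u)}v^{-H}=e^{N(vu)}\qquad(v>0).\tag{10}$$
Let $\psi\in C_c^\infty(\mathbb R^d)$ be nonzero. Let $W$ be $\mathbb R^m$-valued Gaussian white noise on $\mathbb R^d\times(0,\infty)$ with control measure $v^{-d-1}\,du\,dv$. Define
$$Y(\lambda)=\int\psi_{u,v}(\lambda)\,e^{N(u)}v^H\,W(du,dv),\qquad\psi_{u,v}(\lambda)=\int\psi\Big(\frac{t-u}v\Big)\lambda(dt).$$

For fixed $v$, the integrand vanishes outside a set of $u$ of measure $O(v^d)$, on which $|u|=O(1+v)$. For $v\le1$ the integrand is $O(v^\varepsilon)$ for some $\varepsilon>0$. For $v\ge1$, Taylor's formula gives $\psi_{u,v}(\lambda)=O(v^{-k-1})$, while
$$e^{N(u)}v^H=v^He^{N(u/v)}=O(v^{k+1-\varepsilon}).$$
These bounds are uniform along convergent sequences of $\lambda$. So $Y$ is well defined and $L^2$-continuous. Being linear in $\lambda$, it has a representation $Y(\lambda)=\int Y\,d\lambda$ [SSH, Section 2.1].

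The substitutions $u\mapsto u+w$ and $(u,v)\mapsto(hu,hv)$ preserve the control measure. Together with (10), they show that $Y$ is an $(H,N)$-field. For $\lambda\ne0$, the integrand is an invertible matrix on a nonempty open set, so $Y$ is full. Since $N\ne0$, it is not intrinsically stationary. Now apply Part 3. ∎

**Remark.** If $Y$ is an $(H,N)$-field, then $Z(t)=e^{-N(t)}Y(t)$ is $H$-self-similar and intrinsically stationary on $\Lambda_{k+m-1}$. Indeed, the entries of $e^{-N(t)}$ have degree at most $m-1$. So for $\lambda\in\Lambda_{k+m-1}$, the entries of $e^{-N(t)}\lambda(dt)$ lie in $\Lambda_k$, and the defining relations and (10) apply. Thus each tangent field in Part 2 is a polynomial matrix times a self-similar intrinsically stationary field of higher order.

## 5. Proof of Theorem C

Without fullness, Lemma 1(b) fails and we cannot compare the normalizations at nearby points directly. Instead we count how many essentially different normalizations there can be.

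On $GL_m$, define
$$\varrho(G,G')=\log\big(1+\max\{\|G'G^{-1}-I\|,\ \|GG'^{-1}-I\|\}\big).$$
This is a right-invariant metric, because $1+\|UV-I\|\le(1+\|U-I\|)(1+\|V-I\|)$. Put
$$\varrho_J(H,H')=\max_{0\le t\le J}\varrho(e^{tH},e^{tH'}).$$

**Lemma 4.** *Given $R,\gamma>0$ and $\delta\ge0$, there is $C$ with the following property. For every $J\ge1$, the set $\mathcal H=\{H:\|H\|\le R,\ \Delta(H)\le\delta\}$ can be partitioned into at most $CJ^Ce^{\delta J}$ cells of $\varrho_J$-diameter at most $\gamma$.*

*Proof.* The function $g(t)=e^{t(H+Z)}e^{-tH}$ solves $g'=g\cdot e^{t\operatorname{ad}H}Z$. Gronwall's inequality, applied to $g$ and $g^{-1}$, gives
$$\varrho_J(H,H+Z)\le\int_0^J\|e^{t\operatorname{ad}H}Z\|\,dt.\tag{11}$$

Fix $H\in\mathcal H$ and let $q=m^2$. Let $x_1\le\dots\le x_q$ be the real parts of the eigenvalues of $\operatorname{ad}H$, so that $\sum x_i^+=\Delta(H)$. The real spectral subspaces of $\operatorname{ad}H$ for the half-planes $\{\operatorname{Re}z\le x\}$ are nested. So there is a Hilbert–Schmidt orthonormal basis $Z_1,\dots,Z_q$ with $Z_i$ in the subspace for $x=x_i$.

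Write the restriction of $\operatorname{ad}H$ to that subspace in complex Schur form. Duhamel's expansion in the strictly triangular part has at most $q$ terms, and gives
$$\|e^{t\operatorname{ad}H}Z_i\|\le C_0(1+t)^qe^{tx_i}\qquad(t\ge0),$$
where $C_0$ depends only on $m$ and $R$.

Consider the box
$$\Omega_H=\Big\{H+\sum z_iZ_i:\ |z_i|\le\varepsilon J^{-q-1}e^{-Jx_i^+}\Big\}.$$
By (11), for a small $\varepsilon=\varepsilon(m,R,\gamma)$, every point of $\Omega_H$ is within $\varrho_J$-distance $\gamma/4$ of $H$. These boxes lie in a fixed bounded set, and each has volume at least $\varepsilon^qJ^{-q(q+1)}e^{-\delta J}$.

A maximal disjoint family $(\Omega_{H_i})$ therefore has at most $CJ^Ce^{\delta J}$ members. Every $\Omega_H$ meets some $\Omega_{H_i}$, and then $\varrho_J(H,H_i)\le\gamma/2$. Assign $H$ to the first such $i$. ∎

**Proof of Theorem C.** Let $S$ be the set in the theorem, and fix an integer $p\ge1$.

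*Step 1: a countable decomposition.* Given $s\in S$, choose $P\in\mathcal P$ with $L(Y_s)\subset K_P\cup\{0\}$. The compact set
$$W_P=\{w:e^{-1}\le|w|\le1\}\setminus K_P$$
does not meet $L(Y_s)$. By compactness and continuity, there is a rational $\gamma>0$ such that
$$D(\xi,Y_s)\le2\gamma,\quad w\in W_P,\quad\varrho(G,I)\le\gamma\quad\Longrightarrow\quad D(G\tau_w\xi,Y_s)>2\gamma.\tag{12}$$

Choose $\eta\in\mathcal D$ with $D(Y_s,\eta)<\gamma$, and an integer $R\ge\|H_s\|$. Put $\kappa=\gamma/(6R)$. Write $\log c(s,e^{-n})=n+b_n(s)$. By Lemma 2 and our normalization, $b_{n+1}(s)-b_n(s)\to0$. So we can choose $n_0\ge1$ such that, for all $n\ge n_0$ and $0\le i\le p$,
$$D(F(s,e^{-n}),\eta)<\gamma,\qquad|b_n(s)|\le n/p,\qquad|b_{n+i}(s)-b_n(s)|\le\kappa.$$

Label $s$ by $(P,\gamma,\eta,R,n_0)$, the integer $\lfloor b_{n_0}(s)/\kappa\rfloor$, and a rational cube of diameter at most $e^{-n_0}$ containing $s$. There are countably many labels. Let $S'$ be the set of points with one given label.

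*Step 2: counting normalizations.* Let $\nu\ge n_0$ be an integer, and put $J=(1+1/p)\nu$. Divide $S'$ into classes according to the following data:

* the cell containing $H_s$ in Lemma 4, applied with $\gamma/2$;
* the integers $\lfloor b_n(s)/\kappa\rfloor$ for $n=n_0,n_0+p,n_0+2p,\dots$ up to $\nu$.

Consecutive integers in this list differ by at most $1$. So there are at most $3^{\nu/p}CJ^Ce^{\delta J}$ classes.

Let $s,s'$ lie in one class, and let $n_0\le n\le\nu$. Then $|b_n(s)-b_n(s')|\le3\kappa$ and $0\le n+b_n(s)\le J$. Hence
$$\varrho\big(A(s,e^{-n}),A(s',e^{-n})\big)\le\varrho_J(H_s,H_{s'})+3\kappa R\le\gamma.\tag{13}$$

*Step 3: the size of a class.* Suppose in addition that $|s'-s|\ge e^{-\nu}$. Choose $n\in[n_0,\nu]$ such that $w=e^n(s'-s)$ satisfies $e^{-1}\le|w|\le1$. By (2) and (13),
$$F(s',e^{-n})=G\tau_wF(s,e^{-n})\qquad\text{with }\varrho(G,I)\le\gamma.$$
Both $F(s,e^{-n})$ and $F(s',e^{-n})$ are within $2\gamma$ of $Y_s$. So (12) forces $w\in K_P$.

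An $e^{-\nu}$-separated subset of a class therefore projects injectively to an $e^{-\nu}/2$-separated subset of a fixed bounded part of $P$. It has $O(e^{j\nu})$ points.

Multiplying by the number of classes shows that $S'$ has upper box dimension at most
$$j+(1+1/p)\delta+(\log3)/p.$$
The packing dimension of the countable union $S$ obeys the same bound. Let $p\to\infty$. For the last assertion of the theorem, take $j=d-1$ and the union over rational $\delta<1$. ∎

## 6. Sharpness

### 6.1 Theorem A

Let $S$ be a $j$-dimensional $C^1$ submanifold, let $X(t)=\operatorname{dist}(t,S)^{1/2}$, and let $A(s,r)=r^{-1/2}$. At $s\in S$, with tangent plane $P_s$, the tangent field is $\operatorname{dist}(t,P_s)^{1/2}$. A translate of this function differs from it by a polynomial only if the two have the same singular set. Hence $L(Y_s)=P_s$.

Every countable set $\{s_n\}$ can also be exceptional. Choose $0<\rho_n\le1$ with $2\rho_n\le|s_n-s_i|$ for $i<n$, and put
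$$X(t)=\sum_n2^{-n}\rho_n^{1/2}\min(|t-s_n|,\rho_n)^{1/2}.$$
Near $s_i$, the terms with $n<i$ are Lipschitz. A term with $n>i$ differs from its value at $s_i$ by at most $2^{-n}|t-s_i|$. So $Y_{s_i}$ is a positive multiple of $|t|^{1/2}$.

In the remaining examples, $d=1$ and $k=0$.

### 6.2 Failure of the theorem of [SSH] without (I) or (R)

Let $W$ be a two-sided Brownian motion, and put
$$X(t)=\Big(W(t),\ \int_0^tu\,dW(u)\Big).$$
This is a full $(H,N)$-field with $H=\operatorname{diag}(1/2,3/2)$ and $N(w)(x,y)=(0,wx)$. By (9), it has tangent field $e^{N(s)}X$ under the normalization $r^{-H_s}$, where
$$H_s=\begin{pmatrix}1/2&0\\-s&3/2\end{pmatrix}.$$

For $|s|\le1$, the matrix $H_s+H_s^\top$ is positive definite, so $a^{H_s}$ is a scaling action for the Euclidean norm. The paths are continuous and the normalization is smooth in $s$. Yet no tangent field has stationary increments. Since $\Delta(H_s)=1$, the strict inequality in Theorem C is needed.

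### 6.3 The dimension bound in Theorem C

**Proposition 5.** *Let $0<\beta<\delta\le1$. There are a locally Lipschitz curve $X:\mathbb R\to\mathbb R^2$, a compact set $E$ with $\dim_HE\ge\beta$, and matrices $H_s$ with eigenvalues $2-\delta$ and $2$, such that for every $s\in E$,*
$$r^{-H_s}\big(X(s+rt)-X(s)\big)\to(0,t^2/2)\qquad\text{locally uniformly in }t.$$

Here $\Delta(H_s)=\delta$, and the limit does not have stationary increments. On $\mathbb R^d$, the field $X(t_1)$ is exceptional on $E\times\mathbb R^{d-1}$. Letting $\beta\uparrow\delta$ shows that the bound $d-1+\delta$ cannot be lowered.

*Proof.* Put
$$\ell_n=2^{-n(n+1)/(2\beta)},\qquad\mu_n=\ell_n^\beta/(n!)^2,\qquad g_n=\ell_n/\mu_n=\ell_n^{1-\beta-o(1)}.$$
Then $2^n\ell_n/\ell_{n-1}$ decays exponentially, $2^n\mu_n=\mu_{n-1}/n^2$, and $g_n$ is eventually decreasing.

*The set.* Fix a large $n_0$. Let $E$ consist of the sums $s=\sum_{n\ge n_0}a_n\ell_n$ with integer digits $0\le a_n<2^n$, and put $\phi(s)=\sum a_n\mu_n$. Write $s_n$ for the sum truncated at $n$. For $n\ge n_0$,
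$$0\le s-s_n\le\ell_n/n^2,\qquad0\le\phi(s)-\phi(s_n)\le2\mu_n/n^2.\tag{14}$$

The *level-$n$ intervals* are the closed intervals of radius $\ell_n/n$ about the points $s_n$. At level $n_0-1$ we use the single interval $\mathbb R$, with centre $0$. The intervals of one level are disjoint, the levels are nested, and their intersection is the null set $E$.

Take the digits to be independent and uniform. An interval of length $r\in[\ell_{n+1},\ell_n]$ then has mass $O(\ell_n^\beta)=O(r^{\beta-o(1)})$. Hence $\dim_HE\ge\beta$.

*The curve.* For $u\notin E$, let $l$ be the first level at which $u$ lies in no interval. Let $x$ be the centre of the level-$(l-1)$ interval containing $u$. Define
$$g(u)=g_l,\qquad f(u)=u-x+g_l\phi(x),\qquad X(t)=\int_0^t(g(u),f(u))\,du.$$

*The limit.* Fix $s\in E$, and put
$$\mathcal E(u)=f(u)-\phi(s)g(u)-(u-s)=(s-x)-g_l\big(\phi(s)-\phi(x)\big).$$
Let $n\le l$ be the first level at which $u$ is outside the interval about $s_n$. Then $|u-s|\ge\ell_n/(2n)$, and $n\to\infty$ as $u\to s$. In particular,
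$$0<g(u)\le g_n\le|u-s|^{1-\beta-o(1)}.\tag{15}$$

If $l=n$, then $x=s_{n-1}$. Since $\ell_n=g_n\mu_n$, the $n$-th digit cancels in $\mathcal E(u)$. By (14),
$$\mathcal E(u)=O(\ell_n/n^2)=o(|u-s|).$$

If $l>n$, then $u$ lies in a level-$n$ interval whose centre $y\ne s_n$ differs from $s_n$ only in the $n$-th digit. Then $|u-s|\ge|y-s_n|/2\ge\ell_n/2$. Using (14) and $g_l\le g_n$, we get
$$\mathcal E(u)=O(|y-s_n|)=O(|u-s|).$$
For a given $n$, the points of this second kind within distance $r$ of $s$ have measure $O(\min(r,2^n\ell_n)/n)$, and there are none unless $\ell_n\le2r$. Summing over $n$ gives measure $O(r/n_1)=o(r)$, where $n_1$ is the least $n$ with $\ell_n\le2r$.

Together, the two cases give $\int_{s-r}^{s+r}|\mathcal E|=o(r^2)$. So the increment of $X_2-\phi(s)X_1$ from $s$ to $s+rt$ is $r^2t^2/2+o(r^2)$. By (15), the increment of $X_1$ is $o(r^{2-\delta})$. Both estimates are locally uniform in $t$. Take $H_s$ to be $\operatorname{diag}(2-\delta,2)$ in the coordinates $(x_1,\ x_2-\phi(s)x_1)$. ∎

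### 6.4 Infinite dimensions

Fix $0<\theta\le1/2$. Regard complex $\ell^2$ as a real Hilbert space, and let $\mathbb V=\ell^2\oplus\mathbb R$. With independent planar Brownian motions $W_n$, put
$$W=(n^{-3/4}W_n)_{n\ge1},\qquad\phi(u)=\big(n^{-3/4}e^{in^{1/\theta}u}\big)_{n\ge1},$$
$$X(t)=\Big(W(t),\ \int_0^t\langle\phi(u),dW(u)\rangle\Big).$$
Let $H_s$ be $\operatorname{diag}(\tfrac12I,\ \tfrac12+\theta)$ in the coordinates $(x,\ y-\langle\phi(s),x\rangle)$. Its spectrum has diameter $\theta$.

In these coordinates, the last component of $X$ has independent Gaussian increments. At time $s+u$, its variance rate is
$$\sum_nn^{-3}\big|e^{in^{1/\theta}u}-1\big|^2\sim c|u|^{2\theta}\quad(u\to0),\qquad c=\int_0^\infty z^{-3}\big|e^{iz^{1/\theta}}-1\big|^2dz,$$
by a Riemann sum with mesh $|u|^\theta$. After rescaling, its covariance with any fixed coordinate of $W$ is $O(r^{1-\theta})$. The rescaled first component has exactly the law of $W$.

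So, in these coordinates, the tangent field at every $s$ is the full field
$$Y(t)=\Big(W(t),\ \sqrt c\int_0^t|u|^\theta\,dW'(u)\Big),$$
where $W'$ is an independent Brownian motion.

Every continuous linear functional of $Y$ has a variance rate that is even in $u$. The last component of $\tau_wY$ has rate $c|u+w|^{2\theta}$. Hence $\tau_wY\ne GY$ for every $w\ne0$ and every bounded operator $G$. Thus the stratification and classification in Theorem B do not extend to Hilbert space, however small $\theta$ is.
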